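\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}
\DeclareMathOperator{\srt}{sort}
\DeclareMathOperator{\med}{med}
\newcommand{\E}{\mathbb{E}}

\title{Bi-holes and the complexity of sorting and selecting in rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to constant factors, how many comparisons a deterministic algorithm needs to sort $n$ elements, or to find their median, in a fixed number $k$ of rounds. The answer is $\Theta(n^{1+\theta}(\log n)^{1-\theta})$, where $\theta=1/k$ for sorting and $\theta=1/(2^k-1)$ for the median. This closes the logarithmic gaps left in the 1980s by Bollob\'as and Hell, Pippenger, and Alon and Azar. Both directions are governed by \emph{bi-holes}, that is, pairs of vertex sets of equal size with no edge between them. We also show that one round of $O(\varepsilon^{-1}n\log n)$ comparisons can determine all but $\varepsilon n^2$ of the order relations. This locates the threshold in Rabin's approximate sorting problem, which binomial random graphs are known to miss.
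\end{abstract}

\section{Introduction}\label{sec:intro}

It is easy to say how many comparisons are needed to sort $n$ elements when all of them must be chosen in advance. A pair that is left out might be consecutive in the unknown order, and its two elements could then be exchanged without changing any answer. So all $\binom n2$ pairs are needed, and the same is true for finding the median. Once a second round of comparisons is allowed, both problems become much harder. For each fixed number of rounds, the upper and lower bounds have been a power of $\log n$ apart since the 1980s. In this paper we determine the order of magnitude.

We work in the model of Valiant~\cite{Val}. A set of $n$ elements carries an unknown linear order. In each \emph{round}, a deterministic algorithm chooses a graph on these elements, depending on all earlier answers, and learns the smaller end of every edge. Its \emph{cost} is the total number of comparisons in the worst case. The \emph{median} is the element of rank $\lceil n/2\rceil$. Logarithms are natural unless a base is shown, and implied constants may depend on the number of rounds.

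\begin{definition}
Let $\srt(n,k)$ be the least cost of an algorithm that sorts $n$ elements in $k$ rounds, and let $\med(n,k)$ be the least cost of an algorithm that finds their median in $k$ rounds.
\end{definition}

Put $\theta_k=1/(2^k-1)$. Apart from powers of $\log\log n$, the best earlier bounds that we know of for fixed $k\ge2$ are
\begin{align*}
\Omega\big(n^{1+1/k}(\log n)^{1/k}\big)&\le\srt(n,k)\le O\big(n^{1+1/k}\log n\big),\\
\Omega\big(n^{1+\theta_k}(\log n)^{2\theta_k}\big)&\le\med(n,k)\le O\big(n^{1+\theta_k}(\log n)^{2-2\theta_k}\big).
\end{align*}
The lower bounds are due to Alon and Azar~\cite{AA}. The upper bound for sorting is due to Bollob\'as and Thomason~\cite{BT} and Bollob\'as and Hell~\cite{BH}, and the one for the median to Pippenger~\cite{Pip}. We improve the lower bounds for every $k\ge3$ and the upper bounds for every $k\ge2$.

\begin{theorem}\label{thm:lower}
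For every fixed $k\ge2$,
\[
\srt(n,k)=\Omega\big(n^{1+1/k}(\log n)^{1-1/k}\big)\quad\text{and}\quad
\med(n,k)=\Omega\big(n^{1+\theta_k}(\log n)^{1-\theta_k}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For every fixed $k\ge1$, we have $\srt(n,k)=O\big(n^{1+1/k}(\log n)^{1-1/k}\big)$. Moreover, the element of any prescribed rank can be found in $k$ rounds at cost $O\big(n^{1+\theta_k}(\log n)^{1-\theta_k}\big)$.
\end{theorem}

The two theorems match. Table~\ref{table} compares them with the earlier bounds.

\begin{corollary}\label{cor:main}
For every fixed $k\ge2$,
\[
\srt(n,k)=\Theta\big(n^{1+1/k}(\log n)^{1-1/k}\big)\quad\text{and}\quad
\med(n,k)=\Theta\big(n^{1+\theta_k}(\log n)^{1-\theta_k}\big).
\]
In particular, sorting in two rounds has cost $\Theta(n^{3/2}\sqrt{\log n})$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
Problem & $k$ & Earlier lower bound & Earlier upper bound & Corollary~\ref{cor:main}\\ \hline
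Sorting & 2 & $1/2$ & $1$ & $1/2$\\
 & 3 & $1/3$ & $1$ & $2/3$\\
 & 4 & $1/4$ & $1$ & $3/4$\\
Median & 2 & $2/3$ & $4/3$ & $2/3$\\
 & 3 & $2/7$ & $12/7$ & $6/7$\\
 & 4 & $2/15$ & $28/15$ & $14/15$
\end{tabular}
\caption{The exponent of $\log n$ in the cost, for few rounds.}\label{table}
\end{table}

Theorem~\ref{thm:upper} follows from a statement about a single round. Given a graph and a linear order on its $n$ vertices, write $x\prec y$ if $x\ne y$ and there is an increasing path from $x$ to $y$. We then call $y$ a \emph{successor} of $x$ and $x$ a \emph{predecessor} of $y$. The partial order $\prec$ is what the algorithm knows after the round. A vertex is a \emph{candidate for rank $t$} if it has at most $t-1$ predecessors and at most $n-t$ successors.

\begin{theorem}\label{thm:one}
For all $n\ge2$ and $w\ge1$ there is a graph with $n$ vertices and $O(n^2\log n/w)$ edges such that, for every linear order on its vertices, every rank has at most $w$ candidates.
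\end{theorem}

Rabin asked how many comparisons are needed in one round to learn all but $o(n^2)$ of the order relations (see~\cite{AA}). It is known that $O(n\log n)$ comparisons do not suffice~\cite{AA,BB}. The next result shows that any faster growing number does.

\begin{corollary}\label{cor:rabin}
For all $n\ge2$ and $\varepsilon>0$, one round of $O(\varepsilon^{-1}n\log n)$ comparisons suffices to determine the order of all but at most $\varepsilon n^2$ pairs. The implied constant is absolute.
\end{corollary}

Section~\ref{sec:related} explains the connection with bi-holes and discusses earlier work. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, Theorem~\ref{thm:one} in Section~\ref{sec:one}, and Theorem~\ref{thm:upper} and Corollary~\ref{cor:rabin} in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} contains two open problems.

\section{Related problems}\label{sec:related}

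A \emph{bi-hole} of size $t$ in a graph consists of two disjoint $t$-sets of vertices with no edge between them. A \emph{tri-hole} consists of three disjoint $t$-sets with no edge between different sets. In a bipartite or tripartite graph, the sets must lie in different parts.

Axenovich, Sereni, Snyder and Weber~\cite{ASSW} studied bipartite graphs with parts of size $n$ and degrees at most $\Delta$ in one part. For large $\Delta$ and $n$ large in terms of $\Delta$, they showed that the largest bi-hole one can guarantee has size $\Theta(\frac{\log\Delta}{\Delta}n)$; see also Feige and Kogan~\cite{FK} and Chakraborti~\cite{Cha}. Their lower bound comes from sampling a fraction of order $\log\Delta/\Delta$ of one part and keeping the vertices of the other part that nearly avoid the sample. This beats the independent set given by Tur\'an's theorem by a factor of order $\log\Delta$, and it is the idea behind Theorem~\ref{thm:lower}: our adversary gains such a factor in every round but the last. We do not need the refinement in~\cite{ASSW} that allows two neighbors in the sample, but for the median we have to extend the argument to tri-holes.

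\bigskip

Sorting in a bounded number of rounds was studied early on by H\"aggkvist and Hell~\cite{HH}; see Gasarch, Golub and Kruskal~\cite{GGK} for a survey. Adversaries that answer according to an ordered family of independent sets go back to~\cite{Val,HH}. Pippenger~\cite{Pip} showed that a graph with no bi-hole of size $a$ leaves $O(a\log n)$ candidates for each rank, and obtained his algorithms by recursing on the candidates. Our algorithms use his recursion. The new point is that a suitable graph avoids the extra factor $\log n$, so that the number of candidates has the same order as the bi-holes that sampling produces.

\bigskip

This cannot be achieved by a binomial random graph. Bollob\'as and Brightwell~\cite{BB} proved that, for such a graph to determine all but $o(n^2)$ relations under every order, its average degree must grow faster than $\log n\log\log n/\log\log\log n$. Our graph is the union of a random graph and the intersection graph of a random hypergraph. The cliques of the latter force sets of successors to grow quickly while they are small. The earlier results in this section are quoted for context only, and our proofs do not depend on them.

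\section{Bounds on \texorpdfstring{$\srt(n,k)$ and $\med(n,k)$}{sort(n,k) and med(n,k)}}\label{sec:bounds}

We use two standard facts. By Chernoff's bound, a sum $X$ of independent indicator variables is at most $\E X/2$ with probability at most $\exp(-\E X/8)$. By Tur\'an's theorem, a graph with $v$ vertices and $e$ edges has an independent set of size at least $v^2/(v+2e)$. Throughout, $n$ is assumed to be large when necessary, and
\[
L=n/\log n,\qquad\text{so that}\qquad n^{1+\theta}(\log n)^{1-\theta}=nL^{\theta}\log n .
\]
We begin with a weighted form of the sampling argument of~\cite{ASSW}.

\begin{lemma}\label{lem:bihole}
Let $H$ be a bipartite graph with parts $B$ and $C$. Let $\mu$ and $\nu$ be probability distributions on $B$ and $C$ that give each vertex mass at most $\alpha$, and suppose that $\sum_{bc\in E(H)}\mu(b)\nu(c)\le p\le1/32$. If $t\ge16$ and $2t\alpha\le\exp(-2tp)$, then $H$ has a bi-hole of size at least $t/2$.
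\end{lemma}

\begin{proof}
Put each $b\in B$ into a set $T$ independently with probability $t\mu(b)\le1/2$. Let $C^*$ be the set of vertices of $C$ with no neighbor in $T$. Since $1-x\ge\exp(-2x)$ for $0\le x\le1/2$, a vertex $c$ lies in $C^*$ with probability at least $\exp(-2t\mu(N(c)))$. By convexity, $\E\,\nu(C^*)\ge\beta$, where $\beta=\exp(-2tp)$. Hence $\nu(C^*)\ge\beta/2$ with probability at least $\beta/2$.

On the other hand, $|T|\le t/2$ with probability at most $\exp(-t/8)<\frac12\exp(-t/16)\le\beta/2$. So some outcome has $|T|>t/2$ and $|C^*|\ge\beta/(2\alpha)\ge t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

To find a tri-hole, one would like to sample a set from the first part and apply Lemma~\ref{lem:bihole} to its non-neighbors in the other two parts. However, these non-neighbors may induce a much denser graph, as happens in a disjoint union of complete tripartite graphs. We cancel this effect with weights obtained from two further samples.

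\begin{lemma}\label{lem:trihole}
Let $\Delta$ be sufficiently large and let $m\ge\Delta^2$. Every tripartite graph with parts of size $m$ and maximum degree at most $\Delta$ has a tri-hole of size at least $\frac{\log\Delta}{200\Delta}m$.
\end{lemma}

\begin{proof}
Call the parts $A,B,C$ and put $\lambda=\frac{\log\Delta}{100\Delta}$. Independently for each $a\in A$, let
\[
(\xi_a,\zeta_a)=(0,0),\ (3,0),\ (0,3),\ (1,1)\quad\text{with probabilities}\quad\lambda,\ \lambda,\ \lambda,\ 1-3\lambda .
\]
Let $S$ be the set of vertices that receive $(0,0)$. For $b\in B$ and $c\in C$, define
\[
f(b)=\prod_{a\in N(b)\cap A}\xi_a\qquad\text{and}\qquad g(c)=\prod_{a\in N(c)\cap A}\zeta_a .
\]
A vertex of positive weight has no neighbor in $S$. We have $\E\xi_a=1$, $\E\xi_a^2=1+6\lambda$ and $\E\xi_a\zeta_a=\E\xi_a^2\zeta_a=1-3\lambda$, and the same holds with $\xi$ and $\zeta$ exchanged. Let $j(b,c)$ be the number of common neighbors of $b$ and $c$ in $A$. Then $\E f(b)=\E g(c)=1$ and
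\[
1-3\lambda j(b,c)\le\E f(b)g(c)\le1,\qquad
\E f(b)^2g(c),\ \E f(b)g(c)^2\le(1+6\lambda)^\Delta\le\Delta^{0.06}.
\]
Note also that $\sum_{b,c}j(b,c)\le m\Delta^2\le m^2$.

Obtain $f'$ and $g'$ by replacing all values larger than $\Delta^{1/4}$ with $0$, and put $F=\sum_bf'(b)$ and $G=\sum_cg'(c)$. Since $f'g'\ge fg-\Delta^{-1/4}(f^2g+fg^2)$, we get
\[
\E FG\ge(1-3\lambda-2\Delta^{-0.19})m^2 .
\]
Let $I$ be the indicator of the event $|S|>\lambda m/2$. This event fails with probability at most $\exp(-\lambda m/8)\le1/\Delta$, and always $FG\le\Delta^{1/2}m^2$. Thus $\E\,IFG\ge0.9m^2$. There are at most $\Delta m$ edges between $B$ and $C$, so the random variable
\[
IFG-\frac{m}{4\Delta}\sum_{bc\text{ an edge}}f'(b)g'(c)-\frac m4(F+G)
\]
has expectation at least $(0.9-0.25-0.5)m^2>0$.

Fix an outcome in which it is positive. Then $|S|>\lambda m/2$ and $F,G>m/4$. Moreover, the distributions $\mu=f'/F$ and $\nu=g'/G$ satisfy the hypotheses of Lemma~\ref{lem:bihole} with $\alpha=4\Delta^{1/4}/m$ and $p=4\Delta/m$. Take $t=\lambda m$, so that $2t\alpha=8\lambda\Delta^{1/4}\le\Delta^{-0.08}=\exp(-2tp)$. We obtain a bi-hole of size at least $\lambda m/2$ between the supports of $\mu$ and $\nu$. Together with a subset of $S$, it forms the required tri-hole.
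\end{proof}

The adversary must also answer comparisons inside each set of a hole. A \emph{block of shape $(h,\ell)$} consists of two or three disjoint \emph{sides}, each divided into $h$ \emph{layers} of $\ell$ elements. It is \emph{free} in a graph if every layer is independent and no edge joins different sides.

\begin{lemma}\label{lem:block}
Let $\Delta$ be a sufficiently large integer, let $h$ and $\ell$ be positive integers, and suppose that
\begin{equation}\label{eq:range}
\frac{\Delta}{\ell}\le p\le\frac{1}{h\Delta^3}.
\end{equation}
Put $h'=h\Delta^3$ and $\ell'=\big\lceil\frac{\log\Delta}{10^4ph'}\big\rceil$. Consider two or three disjoint $\ell$-sets in a graph, with at most $p\ell^2$ edges between different sets and at most $hp\ell^2$ edges inside the sets. Then there is a free block of shape $(h',\ell')$ with one side in each set, and
\begin{equation}\label{eq:size}
\frac{\log\Delta}{10^4p}\le h'\ell'\le\frac{\log\Delta}{5000p}\le\frac{\ell}{2}.
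\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:range}, the number rounded up in the definition of $\ell'$ is at least $1$, and \eqref{eq:size} follows. By adding isolated vertices, we may assume that there are three sets.

Put $m=\lfloor\Delta/(12p)\rfloor$. Then $m\ge\Delta/(12.5p)\ge\Delta^2$ and $2m\le\ell$. Choose a random subset of size $2m$ from each set. Every edge survives with probability at most $(2m/\ell)^2$. By Markov's inequality, some choice has at most $12pm^2$ edges between different subsets and at most $12hpm^2$ edges inside them. From each subset keep $m$ vertices with at most $12pm\le\Delta$ neighbors in the other two subsets. Lemma~\ref{lem:trihole} now gives a tri-hole of size
\[
t\ge\frac{m\log\Delta}{200\Delta}\ge\frac{\log\Delta}{2500p}\ge2h'\ell' .
\]
In particular, $t\ge m/\Delta$. By Tur\'an's theorem, any $t/2$ or more vertices from one set of the tri-hole contain an independent set of size at least
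\[
\min\Big\{\frac t4,\ \frac{t^2}{192hpm^2}\Big\}\ge\min\Big\{\frac t4,\ \frac{1}{192hp\Delta^2}\Big\}\ge\ell' ,
\]
where the last step uses~\eqref{eq:size}. Since $h'\ell'\le t/2$, we can remove $h'$ independent $\ell'$-sets from each of the three sets, one at a time.
\end{proof}

We regard a block as a partial order: within each side the layers are placed one above another, and there are no other relations. A \emph{stack} is a partial order obtained by placing disjoint blocks and single elements one above another. The adversary maintains a stack in which every pair compared so far is comparable, and all answers agree with the stack. Thus every linear extension of the stack is consistent with the answers.

The reason for having several sides is that they can still slide past each other. The algorithm does not know which layers will be aligned, so it has to spread its comparisons over all pairs of layers.

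\begin{proof}[Proof of Theorem~\ref{thm:lower} for sorting]
Put $d=L^{1/k}\log n$ and $\Delta=\lfloor n^{1/(4k^2)}\rfloor$. We must show that the cost is $\Omega(nd)$, so we may assume that the algorithm makes at most $nd$ comparisons in each round.

\begin{claim}\label{cl:sort}
For $0\le i\le k-1$, the adversary can answer the first $i$ rounds with a stack whose blocks have two sides, have a common shape $(h_i,\ell_i)$, and cover at least $\gamma_in$ elements, where
\[
h_i=\Delta^{3i},\qquad w_i:=h_i\ell_i=\Theta(nL^{-i/k}),\qquad\gamma_i=8^{-i}/2 .
\]
\end{claim}

For $i=0$ take one block of shape $(1,\lfloor n/2\rfloor)$. Suppose that the claim holds for some $i\le k-2$, drop the subscript $i$, and consider the graph chosen in the next round. Let $b\ge\gamma n/(2w)$ be the number of blocks and put $g=\lceil h/2\rceil$.

Given a shift $\sigma\in\{0,\dots,g-1\}$, in each block we pair the $j$th layer $X_j$ of the first side with the layer $Y_{j+\sigma}$ of the second, for $1\le j\le g$. An edge joins two paired layers for at most one shift. Fix a shift for which there are at most $nd/g$ such edges. On average over the $bg$ pairs, the numbers of edges between the two layers and inside them are at most
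\[
\frac{nd}{bg^2}\le\frac{8d\ell^2}{\gamma w}\qquad\text{and}\qquad\frac{nd}{bg}\le\frac{4hd\ell^2}{\gamma w},
\]
respectively. Put $p=128d/(\gamma w)$. By Markov's inequality, for at least half of the pairs these numbers are at most $p\ell^2/4$ and $hp\ell^2/4$. Call such pairs \emph{good}.

Let $\ell^*=\lceil\ell/2\rceil$. Then \eqref{eq:range} holds with $\ell^*$ in place of $\ell$, because
\[
p\ell^*\ge d/h\ge n^{1/k}/h,\qquad 1/p=\Theta\big(L^{1-(i+1)/k}\big)=\Omega(L^{1/k}),\qquad h\Delta^3\le n^{3/(4k)} .
\]
In each good pair, apply Lemma~\ref{lem:block} repeatedly to $\ell^*$ unused elements from each layer, for as long as this is possible. We obtain disjoint free blocks of a common shape $(\Delta^{3(i+1)},\ell_{i+1})$ that cover at least half of each good pair. Altogether they cover at least $bg\ell/2\ge\gamma n/8$ elements. By~\eqref{eq:size}, $w_{i+1}=\Theta(p^{-1}\log n)=\Theta(nL^{-(i+1)/k})$.

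Replace each old block by the following sets, from bottom to top:
\[
Y_1,\dots,Y_\sigma,\quad X_1\cup Y_{1+\sigma},\dots,X_g\cup Y_{g+\sigma},\quad X_{g+1},\dots,X_h,\quad Y_{g+\sigma+1},\dots,Y_h .
\]
This extends the old order, and each listed set is an antichain of the old order. Within each set, stack the new blocks and the remaining single elements arbitrarily. The new blocks are free, so every edge of the current round is comparable in the new stack. This proves Claim~\ref{cl:sort}.

Any two incomparable elements of the final stack are consecutive in some linear extension. Hence they must be compared in round $k$. Counting only pairs on different sides of a block, this round needs at least $\gamma_{k-1}nw_{k-1}/2=\Omega(n^2L^{-1+1/k})=\Omega(nd)$ comparisons.
\end{proof}

For the median, the number of elements below the aligned layers is prescribed. With two sides, this would tell the algorithm which layers to compare. A third side removes the constraint.

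\begin{proof}[Proof of Theorem~\ref{thm:lower} for the median]
Write $\theta=\theta_k$, and put
\[
\Delta=\lfloor n^{\theta/(4k)}\rfloor,\qquad c=\frac{\theta}{3\cdot10^5k},\qquad M=\frac c4\,nL^\theta\log n .
\]
Then $\log\Delta\ge6\cdot10^4c\log n$. We show that an algorithm making at most $M$ comparisons in each round cannot find the median.

\begin{claim}\label{cl:med}
For $0\le i\le k-1$, the adversary can answer the first $i$ rounds with a stack containing exactly one block. This block has three sides and shape $(h_i,\ell_i)$, where
\[
h_i=\Delta^{3i}\qquad\text{and}\qquad w_i:=h_i\ell_i\ge\tfrac n4L^{-(2^i-1)\theta}.
\]
The number of elements below the block is $\lceil n/2\rceil-\rho_i$, where $w_i<\rho_i\le2w_i$.
\end{claim}

For $i=0$ take a block of shape $(1,\lfloor n/3\rfloor)$, with any remaining elements above it. Suppose that the claim holds for some $i\le k-1$, drop the subscript, and consider the graph chosen in the next round. Number the layers of each side $0,\dots,h-1$ from the bottom. Put $J=\lceil\rho/\ell\rceil-2$ and $\rho^*=\rho-J\ell$, so that
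\[
h-1\le J\le2h-2\qquad\text{and}\qquad\ell<\rho^*\le2\ell .
\]
Consider the triples of layers, one from each side, whose numbers sum to $J$. The sum of the first two numbers ranges over $h$ consecutive values in $[0,2h-2]$, one of which is $h-1$. A value at distance $x$ from $h-1$ arises in $h-x$ ways. So there are at least $h^2-\binom h2\ge h^2/2$ triples.

An edge between different sides lies in at most one triple, and an edge inside a layer lies in at most $h$ triples. Put $p=6M/w^2$. By Markov's inequality, some triple has at most $6M/h^2=p\ell^2$ edges between its layers and at most $6M/h=hp\ell^2$ edges inside them. Let $W$ be the union of its layers, which is an antichain. Extend the order by placing the $J$ lower layers below $W$ and all the other layers above $W$, ordering the elements outside $W$ linearly. The median is now the element of rank $\rho^*$ in $W$. The lower bound on $w$ gives
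\begin{equation}\label{eq:p}
\frac1p\ge\frac{1}{24c}\,L^{1-(2^{i+1}-1)\theta}.
\end{equation}

Suppose first that $i\le k-2$. Then $1/p\ge L^{1/2}$ by~\eqref{eq:p}. Also $p\ell=6M/(hw)\ge cn^\theta/h$ and $h\Delta^3\le n^{3\theta/4}\le n^{1/4}$, so \eqref{eq:range} holds. Lemma~\ref{lem:block} gives a free block in $W$ with $h_{i+1}=\Delta^{3(i+1)}$ and
\[
\frac\ell2\ge w_{i+1}\ge\frac{\log\Delta}{10^4p}\ge\frac{cw^2\log n}{M}\ge\frac n4L^{-(2^{i+1}-1)\theta}.
\]
Since $0\le\rho^*-2w_{i+1}\le3\ell-3w_{i+1}$, we can stack $\rho^*-2w_{i+1}$ of the other elements of $W$ below this block and the rest above it. Then $\rho_{i+1}=2w_{i+1}$, and Claim~\ref{cl:med} follows by induction.

Finally, let $i=k-1$. Now \eqref{eq:p} gives $p\le24c<1$, so two elements of $W$ are not compared in the last round. Order $W$ linearly so that these two have ranks $\rho^*$ and $\rho^*+1$ in $W$. Exchanging them changes the median but none of the answers.
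\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{sec:one}

The idea is as follows. We use two graphs, and a parameter $a$ of the same order as $w$. The first graph ensures that in any set of $Ca$ vertices, where $C$ is a constant, some vertex has $\sqrt a$ successors. Applying this repeatedly gives many disjoint clusters of successors and predecessors. The second graph joins many pairs of clusters, and so raises $\sqrt a$ to $a$ in one step. Since it has no bi-hole of size $a$, these $a$ successors then reach almost every later vertex.

We start with the first step. For a map $\phi$ from vertices to sets, write $\phi(C)=\bigcup_{x\in C}\phi(x)$.

\begin{lemma}\label{lem:growth}
Suppose that every vertex $x$ of a graph is assigned an $r$-subset $\phi(x)$ of a set of size $rq$, and that vertices with intersecting sets are adjacent. Suppose also that $|\phi(C)|\ge r|C|/2$ whenever $|C|\le s$. Then, for every linear order, every set $Z$ of more than $8q\log_2(4s)$ vertices contains a vertex with at least $s$ successors in $Z$.
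\end{lemma}

\begin{proof}
For $z\in Z$, let $U(z)=\{y\in Z:z\preceq y\}$ and $D(z)=\{y\in Z:y\preceq z\}$. Assume that $|U(z)|\le s$ for all $z\in Z$. For $j\ge0$ put $Z_j=\{z\in Z:2^j\le|D(z)|<2^{j+1}\}$.

We count the pairs $(y,v)$ with $y\in Z$ and $v\in\phi(U(y)\cap Z_j)$. By the hypothesis on $\phi$, their number is at least
\[
\frac r2\sum_{y\in Z}|U(y)\cap Z_j|=\frac r2\sum_{z\in Z_j}|D(z)|\ge r2^{j-1}|Z_j| .
\]
For fixed $v$, the vertices $z\in Z_j$ with $v\in\phi(z)$ form a clique, and hence a chain. If $(y,v)$ is counted, then $y\in D(z_v)$, where $z_v$ is the top of this chain. So there are at most $rq\,2^{j+1}$ pairs, and therefore $|Z_j|\le4q$.

Since $\sum_z|D(z)|=\sum_z|U(z)|\le s|Z|$, at least half of the vertices of $Z$ satisfy $|D(z)|\le2s$. They lie in at most $\log_2(4s)$ of the sets $Z_j$. Hence $|Z|\le8q\log_2(4s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
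If $w\ge n$, take the empty graph. Otherwise, if $w\le400\log n$ or $n$ is bounded, take the complete graph. In the remaining case put $s=\lfloor\sqrt{w/46}\rfloor$ and $a=s^2$. Then $8\log n\le w/50\le a\le w/46$, and in particular $a$ is large. We construct two graphs on the same $n$ vertices.

\begin{claim}\label{cl:G1}
There is a graph $G_1$ with at most $13n^2\log n/a$ edges such that, in any graph containing $G_1$ and for any linear order, every set of more than $6a$ vertices contains a vertex with at least $s$ successors in that set.
\end{claim}

Put $r=\lceil12\log n/\log a\rceil$ and $q=\lceil a/\log a\rceil$. Take $r$ disjoint sets of size $q$. For every vertex $x$, form $\phi(x)$ by choosing one point from each of them, uniformly and independently. Join two vertices if their sets intersect. The expected number of edges is at most $\binom n2r/q\le6.5n^2\log n/a$, so the stated bound holds with probability at least $1/2$.

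Let $C$ be a set of $j\le s$ vertices, and expose their $rj$ choices one at a time. Whatever the earlier choices are, the next one repeats an earlier point with probability at most $s/q$. If $|\phi(C)|<rj/2$, then more than $rj/2$ choices are repeats. As $4s/q\le a^{-1/3}$, this has probability at most
\[
2^{rj}(s/q)^{rj/2}=(4s/q)^{rj/2}\le a^{-rj/6}\le n^{-2j}.
\]
Summing over all nonempty $C$ gives $o(1)$. So some choice satisfies both the edge bound and the hypothesis of Lemma~\ref{lem:growth}. Since $8q\log_2(4s)=(4/\log2+o(1))a\le6a$, Claim~\ref{cl:G1} follows.

\begin{claim}\label{cl:G2}
There is a graph $G_2$ with at most $8n^2\log n/a$ edges such that, for all pairwise disjoint $s$-sets $U_1,\dots,U_s,D_1,\dots,D_s$, more than half of the pairs $(U_i,D_j)$ are joined by an edge. In particular, $G_2$ has no bi-hole of size $a$.
\end{claim}

Choose each edge independently with probability $p=8\log n/a$. The edge bound holds with probability at least $1/2$. There are at most $n^{2a}$ choices for the sets, and at most $2^a$ choices for a family containing at least half of the $a$ pairs $(i,j)$. Such a family corresponds to at least $a^2/2$ pairs of vertices. So the second property fails with probability at most
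\[
n^{2a}2^a\exp(-pa^2/2)=(2/n^2)^a=o(1).
\]
This proves Claim~\ref{cl:G2}.

\medskip
The graph $G=G_1\cup G_2$ has $O(n^2\log n/w)$ edges. Fix a linear order on its vertices.

\begin{claim}\label{cl:many}
Every set $Z$ of $23a$ vertices contains a vertex with at least $a$ successors in $Z$.
\end{claim}

Let $X$ consist of the lowest $7a$ vertices of $Z$, and let $Y$ consist of the other $16a$. By Claim~\ref{cl:G1}, we can successively remove from $X$ a vertex $x_i$ together with a set $U_i$ of $s$ of its successors, for $1\le i\le s$. Indeed, before each step at most $(s-1)(s+1)<a$ vertices have been removed.

In any set of vertices, at most $6a$ have fewer than $s$ successors in the set, by Claim~\ref{cl:G1} applied to those vertices. Reversing the order gives the same bound for predecessors. So every set of more than $12a$ vertices contains a vertex with $s$ predecessors and $s$ successors in the set. As $(2s-1)(2s+1)<4a$, we can successively remove from $Y$ a vertex $y_j$, a set $D_j$ of $s$ of its predecessors and a set $V_j$ of $s$ of its successors, for $1\le j\le2s$.

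Apply Claim~\ref{cl:G2} to the sets $U_i$ with $D_1,\dots,D_s$, and again with $D_{s+1},\dots,D_{2s}$. By averaging, some $U_i$ is joined to more than $s$ of the sets $D_j$. All edges from $X$ to $Y$ go upwards, so $x_i\prec y_j$ for each such $j$. The corresponding sets $V_j$ give more than $s^2=a$ successors of $x_i$. This proves Claim~\ref{cl:many}.

\medskip
Suppose now that $23a$ candidates for rank $t$ have true rank at most $t$. By Claim~\ref{cl:many}, one of them, say $x$, has a set $A$ of $a$ successors whose ranks are at most $t$. Since $G$ has no bi-hole of size $a$, all but at most $a-1$ of the vertices of rank greater than $t$ have a neighbor in $A$. Thus $x$ has at least $a+(n-t)-(a-1)>n-t$ successors, which is impossible for a candidate. Reversing the order shows that fewer than $23a$ candidates have true rank at least $t$. So there are fewer than $46a\le w$ candidates in all.
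\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:rabin}}\label{sec:upper}

Suppose that the first round uses the graph from Theorem~\ref{thm:one}. If $x$ has $P(x)$ predecessors and $S(x)$ successors, then the ranks for which it is a candidate form the integer interval $I(x)=[P(x)+1,\,n-S(x)]$. This interval contains the true rank of $x$.

\begin{proof}[Proof of Corollary~\ref{cor:rabin}]
If $\varepsilon n<1$, compare all pairs. Otherwise take $w=\varepsilon n$. Each $x$ is incomparable with exactly $|I(x)|-1$ elements, and $\sum_x|I(x)|\le nw=\varepsilon n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use induction on $k$. For $k=1$, compare all pairs. Now let $k\ge2$.

For sorting, take $w=\lceil nL^{-1/k}\rceil$, so that the first round costs $O(nL^{1/k}\log n)$. Divide the ranks into $\lceil n/w\rceil$ intervals of length at most $w$. For each interval, form the group of all elements that are candidates for some rank in it. Such an element either has its true rank in the interval or is a candidate for one of the two end ranks. So each group has at most $3w$ elements.

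If $x$ and $y$ are incomparable, then $P(x)+S(y)\le n-2$ and $P(y)+S(x)\le n-2$. Hence $I(x)$ and $I(y)$ intersect, and $x$ and $y$ share a group. It therefore suffices to sort all the groups simultaneously in the remaining $k-1$ rounds. As $w/\log n=\Theta(L^{1-1/k})$, this costs
\[
O\Big(\frac nw\cdot w\log n\cdot\Big(\frac{w}{\log n}\Big)^{1/(k-1)}\Big)=O(nL^{1/k}\log n).
\]

To select the element of rank $t$, take $w=\lceil nL^{-\theta_k}\rceil$, so that the first round costs $O(nL^{\theta_k}\log n)$. Every non-candidate is known to have rank below $t$ or known to have rank above $t$. It remains to select an element of known rank among at most $w$ candidates. Since $(1-\theta_k)\theta_{k-1}=2\theta_k$, this costs
\[
O\Big(w\log n\cdot\Big(\frac{w}{\log n}\Big)^{\theta_{k-1}}\Big)
=O\big(nL^{-\theta_k+(1-\theta_k)\theta_{k-1}}\log n\big)=O(nL^{\theta_k}\log n). \qedhere
\]
\end{proof}

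\section{Concluding remarks}\label{sec:conclusion}

Corollary~\ref{cor:main} settles the order of magnitude for both problems when the number of rounds is fixed. Our constants deteriorate as $k$ grows, because the adversary gives up a constant fraction of the elements in every round and the algorithm's groups overlap.

\begin{problem}
Determine the order of $\srt(n,k)$ and $\med(n,k)$ when $k$ tends to infinity slowly with $n$.
\end{problem}

As in~\cite{BT,BH}, the graphs behind our algorithms are shown to exist by a probabilistic argument. Wigderson and Zuckerman~\cite{WZ} gave explicit algorithms whose cost is optimal up to a factor $n^{o(1)}$.

\begin{problem}
Construct explicitly a graph with the properties in Theorem~\ref{thm:one} for $w=\sqrt{n\log n}$.
\end{problem}

\end{document}
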